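\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\CC}{\widehat{\mathbb C}}
\newcommand{\area}{{\rm area}}
\newcommand{\scg}{{\rm scg}}
\newcommand{\length}{{\rm length}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Short closed geodesics on punctured spheres]{A direct proof of the sharp bounds on the shortest closed geodesic of a punctured sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jabbour and Sabourau bounded the length of the shortest closed geodesic on a complete punctured sphere in terms of its area, with the best constants for three and four punctures.
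We give a short proof of their theorem which takes place on the sphere itself.
It uses neither ramified covers nor Loewner's inequality, and it requires no surgery on the metric.
After uniformization, each bound comes from an average over parallel chords of a Euclidean triangle.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the relation between area and closed geodesics on a punctured sphere~$\Sigma$ with a complete Riemannian metric of finite area.
Such a surface carries a closed geodesic, by the work of Thorbergsson~\cite{Tho} and Bangert~\cite{Ban}.
Write $\scg(\Sigma)$ for the infimal length of its closed geodesics.
Croke~\cite{Cro} showed that $\scg(\Sigma)/\sqrt{\area(\Sigma)}$ never exceeds~$31$, whatever the curvature.
Beach and Rotman~\cite{BR} lowered this constant to $4\sqrt2$ for one puncture and to $2\sqrt2$ for two or more.
For at most three punctures, they conjectured that the best constant is $2^{\frac12}\cdot3^{\frac14}$.
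This is the value given by the Calabi-Croke sphere, that is, the double of an equilateral triangle.

\medskip

Jabbour and Sabourau confirmed the conjecture for three punctures and found the best constant for four.
Our purpose is to give a simpler proof of their result.

\begin{theorem}[{\cite[Theorem~1.1]{JS}}] \label{theo:main}
Let $\Sigma$ be a sphere with $k\geq3$ punctures, carrying a complete Riemannian metric of finite area.
\begin{enumerate}
\item For $k=3$, some noncontractible figure-eight geodesic~$\gamma$ satisfies
\begin{equation} \label{eq:three}
\length(\gamma) < 2^{\frac12}\cdot 3^{\frac14}\,\sqrt{\area(\Sigma)}.
\end{equation}
\item For $k\geq4$, some noncontractible closed geodesic~$\gamma$ satisfies
\begin{equation} \label{eq:four}
\length(\gamma) < 2\cdot 3^{-\frac14}\,\sqrt{\area(\Sigma)}.
\end{equation}
\end{enumerate}
These constants are optimal for $k=3$ and $k=4$ respectively, even as bounds on~$\scg(\Sigma)$.
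\end{theorem}

Here, a figure-eight geodesic is a closed geodesic whose only self-intersection is a transverse double point.
The constants are approached by the Calabi-Croke sphere and the regular tetrahedron with thin cusps at their vertices.
These examples are described in~\cite{JS}, and we verify them in Section~\ref{sec:extremal}.

\medskip

The proof in~\cite{JS} collapses the ends of~$\Sigma$, lifts the singular metric to a torus through a ramified cover, smooths it, and applies Loewner's inequality.
The resulting loop must then be kept away from the ramification points, and its projection is identified by means of~\cite[Lemma~7.1]{Sab}.
The usual proof of Loewner's inequality in turn combines uniformization, the length-area method and the reduction of plane lattices.

Of all these steps, we keep uniformization, the length-area method and a cut-and-paste argument for the figure eight.
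Completeness and finite area force the ends to be conformal punctures, so $\Sigma$ is conformal to a flat surface made from a triangle.
The triangle is doubled when $k=3$, and its sides are folded at their midpoints when $k\geq4$.
Both inequalities then follow from Fubini's theorem in the triangle, and they come out strict.
Lattice reduction is replaced with the observation that the folded triangle has no obtuse angle.

\medskip

Several ingredients have appeared before.
The length-area method is classical, see~\cite[Chapter~4]{Ahl}, and its use in systolic geometry goes back to Loewner and Pu~\cite{Pu}.
The closest precedents concern $k=3$.
Balacheff~\cite[\S3]{Bal} averaged over the figure-eight loops of Section~\ref{sec:three}, and Fortier Bourque, Mart\'inez-Granado and Vargas Pallete~\cite[\S2]{FMV} used them to compute the optimal systolic ratio in the conformal class of~$\C\setminus\{0,1\}$.
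Both works obtain the average from the torus cover.
The unfolding in Lemma~\ref{lem:unfold} is that of Akopyan and Petrunin~\cite[\S4]{AP}.
The competitor loop in Lemma~\ref{lem:eight} comes from~\cite[Lemma~7.1]{Sab}, although we select its two lobes by a parity argument.
Our contribution is to prove the whole theorem from these ideas without the torus.
Apart from uniformization and basic facts on geodesics and plane curves, all the arguments are given below.
The method is conformal, so it does not address the Finsler variants also obtained in~\cite{JS}.

\section{Admissible loops and flat metrics} \label{sec:prelim}

Let $\Sigma=S^2\setminus\{x_1,\dots,x_k\}$, with $k\geq3$, and let $g$ be a complete metric on~$\Sigma$ of finite area~$A$.
The notation $\length$ always refers to~$g$.

A loop of~$\Sigma$ has winding numbers $w_1,\dots,w_k$ around the punctures.
They are defined up to a common additive constant, which reflects the choice of a point at infinity on~$S^2$.
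Up to this constant, they are invariant under homotopy in~$\Sigma$.

\begin{definition}
A loop is \emph{admissible} if no $k-1$ of its winding numbers are equal.
For instance, $(1,-1,0,\dots,0)$ is an admissible pattern.
Denote by~$L$ the infimal length of the admissible loops.
\end{definition}

\begin{lemma} \label{lem:min}
There is an admissible loop of length~$L$, and every such loop is a noncontractible closed geodesic.
\end{lemma}

\begin{proof}
Remove disjoint open disks around the punctures, leaving a compact set~$K$.
A loop contained in one of these disks is not admissible, so every admissible loop meets~$K$.
By completeness, a minimizing sequence stays in a compact set, and Ascoli's theorem provides a limit loop of length at most~$L$.
The limit is admissible, since uniformly close loops are homotopic.
Finally, an admissible loop of length~$L$ is noncontractible and is shortest in its homotopy class, so it is a closed geodesic.
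\end{proof}

We use the uniformization theorem in the following form; see~\cite{Che} and~\cite[Chapter~IV]{FK}.
An oriented Riemannian surface is a Riemann surface through its isothermal coordinates.
A Riemann surface homeomorphic to~$S^2$ is biholomorphic to $\CC=\C\cup\{\infty\}$, and one homeomorphic to an open annulus is biholomorphic to $\{r<|z|<R\}$ for some $0\leq r<R\leq\infty$.

\begin{lemma} \label{lem:conf}
The surface~$\Sigma$ is conformal to~$\CC$ with $k$ points removed.
\end{lemma}

\begin{proof}
Identify a punctured disk around~$x_i$ with $\{r<|z|<R\}$, so that the puncture corresponds to $|z|\to r$, and write $g=\lambda^2|dz|^2$.
Suppose that $r>0$ and fix $s\in(r,R)$.
For every~$\theta$, completeness and the Cauchy-Schwarz inequality give
\[
\infty=\Big(\int_r^s\lambda(te^{i\theta})\,dt\Big)^2\leq\log\frac sr\,\int_r^s\lambda(te^{i\theta})^2\,t\,dt.
\]
Integrating in~$\theta$ contradicts $A<\infty$.
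Thus $r=0$, and $z$ extends to a chart around~$x_i$.
Filling in the punctures yields a Riemann surface homeomorphic to~$S^2$.
\end{proof}

From now on $\Sigma=\CC\setminus\{x_1,\dots,x_k\}$.
After a M\"obius transformation, all the~$x_i$ lie in~$\C$ and $x_1,x_2,x_3$ are real.
Put $m=\min(k,4)$ and consider the classical cone metric (compare~\cite{Tro})
\[
g_0=\prod_{i=1}^m|z-x_i|^{-4/m}\,|dz|^2.
\]
It is regular at infinity, because the exponents add up to~$-4$.
It is flat, being locally equal to~$|d\xi|^2$ for a primitive~$\xi$ of $\prod_{i\leq m}(z-x_i)^{-2/m}$.
Near~$x_i$, with $i\leq m$, we can take for~$\xi$ the product of $(z-x_i)^{1-2/m}$ with a nonvanishing holomorphic function.
Hence $x_1,\dots,x_m$ are cone points, of angle $\frac{2\pi}3$ if $m=3$ and of angle~$\pi$ if $m=4$.

Write $g=\rho^2g_0$, and let $A_0$ be the area of~$g_0$.
The function~$\rho$ is not constant, since $g$ is complete on~$\Sigma$ and $g_0$ is not.
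So the Cauchy-Schwarz inequality is strict:
\begin{equation} \label{eq:CS}
\int_\Sigma\rho\,dA_0<\sqrt{A_0\,A}.
\end{equation}

\begin{remark} \label{rem:triangle}
A flat closed disk bounded by three geodesic segments, meeting at angles in~$(0,\pi)$, is a Euclidean triangle.
Indeed, its developing map is a local isometry to the plane which takes the boundary once around a triangle.
Since preimages are counted by the winding number, this map is a bijection onto the triangle.
\end{remark}

\section{Figure-eight loops on the Calabi-Croke sphere} \label{sec:three}

Assume that $k=3$.
Complex conjugation is an isometry of~$g_0$, so the real circle consists of three geodesic segments and bisects the cone angles.
By Remark~\ref{rem:triangle}, each half-plane is an equilateral triangle.
Rescale~$g_0$ so that the sides have length one.
Then $A_0=\frac{\sqrt3}2$.

\begin{proposition} \label{prop:three}
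If $k=3$, then $L<2^{\frac12}\cdot3^{\frac14}\,\sqrt A$.
\end{proposition}

\begin{proof}
Let $p$ be an interior point of a side~$x_ix_j$.
In both faces, drop the perpendiculars from~$p$ to the other two sides; see Figure~\ref{fig:loops}.
These four chords form a loop around~$x_i$ and a loop around~$x_j$.
Following the first positively and the second negatively, we obtain an admissible loop~$\gamma_p$, with winding numbers $1$, $-1$ and~$0$.

Fix a face~$\Delta$ and one of its sides~$s$.
As $p$ runs along the other two sides at unit $g_0$-speed, the chord from~$p$ perpendicular to~$s$ sweeps out~$\Delta$ once, and its foot moves at speed $\cos\frac\pi3=\frac12$.
By Fubini's theorem, the integral over~$p$ of the $g$-length of this chord is $2\int_\Delta\rho\,dA_0$.
Summing over the three sides and the two faces, and using~\eqref{eq:CS}, we get
\[
3L\leq\int_{\partial\Delta}\length(\gamma_p)\,dp=6\int_\Sigma\rho\,dA_0<6\,\sqrt{\tfrac{\sqrt3}2\,A}.
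\]
That is, $L^2<2\sqrt3\,A$.
\end{proof}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.85]
\draw (0,0) node[left]{$x_1$} -- (4,0) node[right]{$x_2$} -- (2,3.464) node[above]{$x_3$} -- cycle;
\draw[very thick] (0.4,0.693) -- (1.6,0) -- (3.4,1.039);
\fill (1.6,0) circle (2pt) node[below]{$p$};
\begin{scope}[xshift=7cm]
\fill[gray!20] (0.65,0.95) -- (3.65,0.95) -- (2.95,2.85) -- (1.95,2.85) -- cycle;
\draw (0,0) node[left]{$x_1$} -- (4,0) node[right]{$x_1$} -- (2.6,3.8) node[above]{$x_1$} -- cycle;
\draw[very thick] (0.65,0.95) -- (3.65,0.95) node[right]{$t$};
\draw[very thick] (1.95,2.85) -- (2.95,2.85) node[right]{$H-t$};
\fill (2,0) circle (2pt) node[below]{$x_2$};
\fill (1.3,1.9) circle (2pt) node[left]{$x_3$};
\fill (3.3,1.9) circle (2pt) node[right]{$x_4$};
\end{scope}
\end{tikzpicture}
\caption{Half of the loop~$\gamma_p$ (left) and the loop~$\gamma_t$ (right)}
\label{fig:loops}
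\end{figure}

\section{Simple loops on a folded triangle} \label{sec:four}

Assume now that $k\geq4$, so that $g_0$ has four cone points of angle~$\pi$.

\begin{lemma} \label{lem:unfold}
The sphere $(\CC,g_0)$ is obtained from a triangle~$\Delta$ with no obtuse angle by folding each side at its midpoint.
The corners of~$\Delta$ correspond to~$x_1$, and the midpoints to $x_2$, $x_3$, $x_4$.
\end{lemma}

\begin{proof}
Join $x_1$ to $x_2$, $x_3$ and~$x_4$ by shortest paths of~$g_0$.
A shortest path does not pass through a cone point of angle less than~$2\pi$, and shortest paths do not branch.
So these three paths are straight and meet only at~$x_1$.
Cutting along them gives a flat disk.
Its boundary is straight at $x_2$, $x_3$, $x_4$, and has three corners at the copies of~$x_1$, with total angle~$\pi$.
By Remark~\ref{rem:triangle}, the disk is a triangle, with the stated identifications.

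The median to a side is another path from~$x_1$ to the midpoint of this side.
As the cuts were shortest paths, the median is at least half as long as the side.
This means that the opposite angle is at most~$\frac\pi2$.
\end{proof}

\begin{proposition} \label{prop:four}
If $k\geq4$, then $L<2\cdot3^{-\frac14}\,\sqrt A$.
\end{proposition}

\begin{proof}
Place~$\Delta$ on its shortest side, of length~$b$, and let $H$ be its height.
We may assume that $x_2$ is the midpoint of the base.
The largest angle of~$\Delta$ lies between $\frac\pi3$ and~$\frac\pi2$, and the two sides enclosing it have length at least~$b$.
Therefore,
\begin{equation} \label{eq:height}
\tfrac12\,bH=A_0\geq\tfrac12\,b^2\sin\tfrac\pi3.
\end{equation}

For $0<t<\frac H2$, the folding joins the horizontal chords at heights $t$ and $H-t$ into a simple loop~$\gamma_t$; see Figure~\ref{fig:loops}.
This loop separates $x_3,x_4$ from $x_1,x_2$.
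It avoids the remaining punctures for all but finitely many~$t$, and it is then admissible, since any $k-1$ punctures include three of the first four.
By Fubini's theorem and~\eqref{eq:CS},
\begin{equation} \label{eq:average}
\tfrac H2\,L\leq\int_0^{H/2}\length(\gamma_t)\,dt=\int_\Sigma\rho\,dA_0<\sqrt{\tfrac12\,bH\,A}.
\end{equation}
Thus $L^2<\frac{2b}H\,A$, and $\frac{2b}H\leq\frac4{\sqrt3}$ by~\eqref{eq:height}.
\end{proof}

\section{Proof of the main theorem} \label{sec:proof}

It remains to determine the shape of the geodesic when $k=3$.
In this case, a loop is admissible exactly when its three winding numbers are distinct.

\begin{lemma} \label{lem:eight}
If $k=3$, every admissible loop~$\gamma$ of length~$L$ is a figure-eight geodesic.
\end{lemma}

\begin{proof}
The closed geodesic~$\gamma$ is not a multiple of a shorter loop, as that loop would be admissible too.
So it meets itself transversally, at finitely many points.
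These are the vertices of a connected graph~$G$, each edge of which is traversed once.
The winding number of~$\gamma$ is constant on each face of~$G$ and jumps by one across each edge.
In particular, the three punctures lie in different faces, so $\gamma$ is not simple.

Two of the three winding numbers have the same parity, say $w_1$ and~$w_2$.
Let $\beta_1$ and~$\beta_2$ be the oriented boundary loops of the faces containing $x_1$ and~$x_2$.
Since the two sides of an edge have opposite parities, $\beta_1$ and~$\beta_2$ together use no edge twice.
By transversality, each of them has a corner at every passage through a vertex.

Let $\sigma$ be a shortest path in~$G$ from $\beta_1$ to~$\beta_2$, possibly a point, and set
\[
\gamma'=\beta_1\,\sigma\,\beta_2^{-1}\,\sigma^{-1}.
\]
The loop~$\gamma$ travels from $\beta_1$ to~$\beta_2$ and back, so the edges outside $\beta_1\cup\beta_2$ have total length at least $2\,\length(\sigma)$.
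Hence $\length(\gamma')\leq L$.
As the winding numbers of~$\gamma'$ are $(1,-1,0)$, Lemma~\ref{lem:min} shows that $\gamma'$ is a closed geodesic of length~$L$.
It shares an arc with~$\gamma$, so it is~$\gamma$ up to parametrization.
Since $\gamma$ uses no edge twice, $\sigma$ is a point.
Since $\gamma$ has no corner, each~$\beta_i$ is a single edge.
Thus $G$ has one vertex and two edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Let $\gamma$ be the noncontractible closed geodesic of length~$L$ given by Lemma~\ref{lem:min}.
If $k=3$, it is a figure eight by Lemma~\ref{lem:eight} and satisfies~\eqref{eq:three} by Proposition~\ref{prop:three}.
If $k\geq4$, it satisfies~\eqref{eq:four} by Proposition~\ref{prop:four}.
Optimality is the content of Proposition~\ref{prop:sharp} below.
\end{proof}

\section{Almost extremal metrics} \label{sec:extremal}

\begin{proposition} \label{prop:sharp}
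For $k=3$ and $k=4$, there are complete metrics of finite area on~$\Sigma$ for which $\scg(\Sigma)/\sqrt{\area(\Sigma)}$ is arbitrarily close to the constant in~\eqref{eq:three} and in~\eqref{eq:four}, respectively.
\end{proposition}

\begin{proof}
Set $\alpha=\frac{2\pi}3$ if $k=3$ and $\alpha=\pi$ if $k=4$.
Let $\Lambda=\Z[e^{i\pi/3}]$ be the vertex set of the unit equilateral tiling, and let $\Gamma$ be the group generated by the rotations of angle~$\alpha$ about the points of~$\Lambda$.
The quotient $P=\C/\Gamma$ is the Calabi-Croke sphere, of area~$\frac{\sqrt3}2$, or the regular tetrahedron, of area~$\sqrt3$.
The translations in~$\Gamma$ form the lattice $(1-e^{i\alpha})\Lambda$, whose cosets in~$\Lambda$ are the $\Gamma$-orbits of vertices.
Its shortest nonzero vectors have length $\ell=|1-e^{i\alpha}|$, which is $\sqrt3$ or~$2$.
In both cases, $\ell/\sqrt{\area(P)}$ is the required constant.

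Fix a small $\varepsilon>0$.
Replace the cone of radius~$\varepsilon$ at each vertex of~$P$ with the cusp
\[
dr^2+h(r)^2\,d\theta^2,\qquad r\in(-\infty,\varepsilon],\quad\theta\in\R/\alpha\Z,
\]
where $h$ is smooth, $h>0$, $h'>0$, $h(r)=r$ near~$\varepsilon$, and $\int h<\varepsilon$.
The resulting surface is complete, of area at most $\area(P)+k\alpha\varepsilon$.
It suffices to show that each of its closed geodesics~$\gamma$ has length at least $\ell-4\varepsilon$.

In a cusp, the geodesic equation gives $\ddot r=hh'\,\dot\theta^2$, which is positive wherever $\dot r=0$.
So $r$ has no maximum along a closed geodesic, and $\gamma$ is not contained in a cusp.
There are three cases.

If $\gamma$ meets no cusp, it unfolds to a segment of~$\C$ closed up by an element of~$\Gamma$.
This element preserves a direction, so it is a nonzero translation, and $\length(\gamma)\geq\ell$.

If $\gamma$ meets exactly one cusp, it contains an arc leaving the cusp and returning to it.
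This arc unfolds to a segment joining two disks of radius~$\varepsilon$ centered in the same orbit.
The disks are distinct by convexity, so $\length(\gamma)\geq\ell-2\varepsilon$.

If $\gamma$ meets two different cusps, then $\length(\gamma)\geq2(1-2\varepsilon)\geq\ell-4\varepsilon$.
\end{proof}

\begin{remark}
Any four punctures can be used in Section~\ref{sec:four}.
This shows, beyond Theorem~\ref{theo:main}, that the constant in~\eqref{eq:four} is not optimal when $k\geq5$.
Indeed, suppose that $L/\sqrt A$ tends to $2\cdot3^{-\frac14}$ along a sequence of metrics.
By \eqref{eq:height} and~\eqref{eq:average}, the triangle~$\Delta$ becomes equilateral for every choice of four punctures.
An affine map from~$\Delta$ to an equilateral triangle respects the folding, so it induces a quasiconformal map onto the regular tetrahedron, with dilatation tending to one.
Quasiconformal maps of~$\CC$ fixing $0,1,\infty$ converge to the identity as their dilatation tends to one~\cite[\S II.5]{LV}.
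Hence all the cross-ratios of the punctures approach the set $\{e^{\pm i\pi/3}\}$ of cross-ratios of the regular tetrahedron.
With $x_1,x_2,x_3$ placed at $0,1,\infty$, this applies to $x_4$, $x_5$ and $x_4/x_5$ at once, which is impossible.
\end{remark}

\end{document}
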